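\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\floor[1]{\lfloor#1\rfloor}

\begin{document}
\title{Quasi-random graphs and sparsest pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 05C35}

\begin{abstract}
We give a short elementary proof of the theorem of Simonovits and S\'os
that a sequence of graphs is quasi-random if every set of vertices spans
the expected number of copies of one fixed graph. The idea is to take two
large sets with as few edges as possible between them, and to move one
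vertex of the copy from the first set to the second. No regular partition,
graph limit, Ramsey argument or density increment iteration is needed.
Brief additions give the known versions for sets of a given size and for
induced copies, and a polynomial error bound. An appendix contains a
direct proof of Janson's reduction to graphons with two types.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

A sequence of graphs $(G_n)$ is called \emph{$p$-quasi-random} if its
subgraph counts are asymptotically those of a random graph with edge
probability $p$. The notion goes back to Thomason \cite{Thomason} and to
Chung, Graham and Wilson \cite{CGW}, who found many equivalent forms of it.
The count of a single graph $F$ is not enough to ensure quasi-randomness.
Simonovits and S\'os \cite{SS97} proved, however, that it is enough if the
count is correct inside every set of vertices; see Theorem~\ref{T1}.
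Extensions were given by Shapira \cite{Shapira}, Yuster \cite{Yuster} and
Shapira and Yuster \cite{SY}, and for hypergraphs by Dellamonica and R\"odl
\cite{DR}, whose work includes another proof for graphs.

The original proof is based on Szemer\'edi's regularity lemma. Janson
\cite{Janson} instead passes to a graph limit. The hypothesis then becomes
an equation that holds almost everywhere, and that is easily solved if
variables may be set equal. Justifying this takes the regularity lemma and
the theorems of Tur\'an and Ramsey; Petrov \cite{Petrov} later did it with
the theorems of Lebesgue, Tychonoff and Ramsey. Conlon, Fox and Sudakov
\cite{CFS} found a proof without regular partitions, giving a polynomial
bound. It iterates a density increment, and also uses the theorem of Conlon
and Fox \cite{CF} that every graph has a large regular subset. Yue
\cite{Yue} has recently obtained a linear bound, by an argument that takes
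the Simonovits--S\'os theorem as an input. Under the stronger hypothesis
where each vertex of $F$ has its own set, there are direct proofs by Reiher
and Schacht \cite{RS} and He \cite{He}.

Our purpose is to show that the theorem follows from one extremal choice.
Let $a$ be the lowest edge density that occurs between two sets of linear
size, and let $X$ and $Y$ almost attain it. The argument has three parts.
\begin{enumerate}
\item By polarization, the density of copies of $F$ in $X$ is unchanged
when a randomly chosen vertex of $F$ is placed in $Y$ instead.
\item Since nothing is sparser than $(X,Y)$, such a move cannot increase
the density of copies. For a non-isolated vertex it causes a loss, unless
$X$ itself has edge density $a$.
\item So $X$ has edge density $a$, and it has no sparser parts. Counting
copies in $X$ gives $a=p$. Thus no large pair is sparser than $p$, and the
total count leaves no room for a denser one.
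\end{enumerate}
The complete proof is Section~\ref{Spf}. Sections~\ref{Svar} and
\ref{Sind} derive the other theorems on hereditary subgraph counts in
\cite[Section~3]{Janson}, and Appendix~\ref{App} treats the main result of
the appendix there.

The theorems are all known, and so are the tools. Polarization is used in a
similar way in \cite{Shapira,CFS}. One-sided density conditions and the
corresponding counting lemma appear in \cite[Section~3]{CFS}, which is the
closest earlier proof. Configurations with one vertex in one place and all
others in another occur in \cite[Lemma~5.3]{Janson}, but there the density
in the second place is already known to be $p$, and establishing this is
the hard part. What we believe is new is step (ii), which gets this
information from the choice of the pair. It should be said that the method
does not give the linear bound of \cite{Yue}. It also depends on
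monotonicity, so induced copies need a separate argument.

\section{Preliminaries and notation}\label{Snot}

Graphs are finite and have no loops or multiple edges; $|H|$ and $e(H)$ are
the numbers of vertices and edges of $H$. Throughout, $F$ is a fixed graph
on $[m]:=\{1,\dots,m\}$ with $k$ edges, and $(G_n)$ is a sequence with
$|G_n|\to\infty$. We usually drop the index and write $G:=G_n$, $V:=V(G)$
and $\nu:=|G|$. Error terms $o(\cdot)$ refer to $n\to\infty$ and are
uniform in the sets and functions involved. Constants in $O(\cdot)$ depend
on $F$ and $p$ only.

\subsection{Subgraph counts}
Let $g(x,y):=1$ if $x$ and $y$ are adjacent in $G$, and $g(x,y):=0$
otherwise. For a graph $H$ on $[h]$, put
\[
 \Psi_H=\Psi_H(x_1,\dots,x_h):=\prod_{ij\in E(H)}g(x_i,x_j).
\]
The number $N(H,G;U_1,\dots,U_h)$ of labelled copies of $H$ with vertex $i$
in $U_i\subseteq V$ is the sum of $\Psi_H$ over all tuples of distinct
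vertices $x_i\in U_i$. For non-empty sets we also let
$t(H;U_1,\dots,U_h):=\E\Psi_H$, where the $x_i\in U_i$ are independent and
uniformly random. When all $U_i=U$ we write $N(H,G;U)$ and $t(H;U)$. Only
$O(\nu^{m-1})$ tuples in $V^m$ have a repeated entry, so such tuples will
be negligible.

\subsection{Edge densities}
Let $e(S,T):=\sum_{x\in S,\,y\in T}g(x,y)$ and $d(S,T):=e(S,T)/(|S||T|)$,
with $x$ written for $\{x\}$. A pair $(A,B)$ of non-empty sets, not
necessarily disjoint, is \emph{$(a,\eps)$-dense} if
\begin{equation}\label{dense}
 e(S,T)\ge a|S||T|-\eps|A||B|
 \qquad\text{for all }S\subseteq A,\ T\subseteq B.
\end{equation}
(Such pairs are called lower-regular in \cite{CFS}.)

\subsection{Quasi-random graphs}
For $0\le p\le1$, the sequence $(G_n)$ is $p$-quasi-random if
$N(H,G;V)=(p^{e(H)}+o(1))\nu^{|H|}$ for every graph $H$. By \cite{CGW},
this is equivalent to
\begin{equation}\label{disc}
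 e(S,T)=p|S||T|+o(\nu^2)\qquad\text{for all }S,T\subseteq V,
\end{equation}
and also to \eqref{disc} with $S=T$. We quote no other result on
quasi-random graphs.

\section{Hereditary subgraph counts}\label{Sres}

The main theorem is the following; it is Theorem~3.1 in \cite{Janson}.

\begin{theorem}[Simonovits and S\'os \cite{SS97}]\label{T1}
Let $k\ge1$ and $0<p\le1$. The sequence $(G_n)$ is $p$-quasi-random if and
only if
\begin{equation}\label{one}
 N(F,G;U)=p^k|U|^m+o(\nu^m)\qquad\text{for all }U\subseteq V.
\end{equation}
\end{theorem}

One may also use several sets, or prescribe their size. The next theorem
collects Theorems 3.2, 3.5 and 3.6 of \cite{Janson}.

\begin{theorem}[Yuster \cite{Yuster}, Janson \cite{Janson}]\label{T2}
Let $k\ge1$, $0<p\le1$ and $0<\alpha<1$. Each of the following is
equivalent to $p$-quasi-randomness.
\begin{enumerate}
\item The estimate \eqref{one} holds when $|U|=\floor{\alpha\nu}$.
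\item For all $U_1,\dots,U_m\subseteq V$,
\begin{equation}\label{many}
 N(F,G;U_1,\dots,U_m)=p^k|U_1|\dotsm|U_m|+o(\nu^m).
\end{equation}
\item The estimate \eqref{many} holds when all $|U_i|=\floor{\alpha\nu}$.
\end{enumerate}
If $\alpha<1/m$, disjoint sets suffice in \textup{(iii)}.
\end{theorem}

A different choice of the pair $(X,Y)$ makes the proof quantitative.

\begin{theorem}[Conlon, Fox and Sudakov \cite{CFS}]\label{T3}
Let $k\ge1$ and $0<p\le1$. There is $\kappa=\kappa(F,p)>0$ such that if a
graph $G$ satisfies
\begin{equation}\label{oned}
 \bigl|N(F,G;U)-p^k|U|^m\bigr|\le\delta\nu^m
 \qquad\text{for all }U\subseteq V,
\end{equation}
then $e(S,T)=p|S||T|+O(\delta^\kappa\nu^2)$ for all $S,T\subseteq V$.
\end{theorem}

Finally, define $N^*$ as $N$, but counting induced copies, and let
$\beta_F(q):=q^k(1-q)^{\binom m2-k}$. Induced counts cannot separate two
densities with the same value of $\beta_F$. We therefore call $(G_n)$
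\emph{mixed $p$-quasi-random} if every subsequence has a further
subsequence that is $q$-quasi-random for some $q$ with
$\beta_F(q)=\beta_F(p)$. The following is Theorems 3.11 and 3.12 of
\cite{Janson}.

\begin{theorem}[Shapira and Yuster \cite{SY}, Janson \cite{Janson}]\label{T4}
Let $m\ge2$ and $0<p<1$. The sequence $(G_n)$ is mixed $p$-quasi-random if
and only if, for all $U_1,\dots,U_m\subseteq V$,
\begin{equation}\label{ind}
 N^*(F,G;U_1,\dots,U_m)=\beta_F(p)|U_1|\dotsm|U_m|+o(\nu^m).
\end{equation}
It is enough to consider sets of size $\floor{\alpha\nu}$ for a fixed
$\alpha\in(0,1)$, and if $\alpha<1/m$, disjoint sets of this size.
\end{theorem}

\section{Proof of Theorem~\ref{T1}}\label{Spf}

In this section $k\ge1$ and $0<p\le1$.

\subsection{Two standard lemmas}
For non-empty $X,Y\subseteq V$, let
\[
 t_i:=t(F;X,\dots,X,Y,X,\dots,X),\qquad\text{with $Y$ in position $i$}.
\]

\begin{lemma}\label{Lpol}
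Suppose that \eqref{oned} holds with $\delta\ge1/\nu$, and that
$|X|,|Y|\ge c\nu>0$. Then both $t(F;X)$ and $\frac1m\sum_it_i$ are
$p^k+O(\delta c^{-m})$.
\end{lemma}

\begin{proof}
For $f:V\to\mathbb R$, let
\[
 P(f):=\nu^{-m}\sum_{x_1,\dots,x_m\text{ distinct}}
 (\Psi_F-p^k)\,f(x_1)\dotsm f(x_m).
\]
By \eqref{oned}, $P(f)=O(\delta)$ for indicator functions. Since $P$ is
affine in each value $f(x)$, the same holds for $0\le f\le1$, and by
homogeneity for $0\le f\le2$. Thus $s\mapsto P(\one_X+s\one_Y)$ is a
polynomial of degree at most $m$ that is $O(\delta)$ on $[0,1]$, so by
interpolation its coefficients are $O(\delta)$. Up to $O(1/\nu)$, the
constant and linear coefficients are
\[
 \frac{|X|^m}{\nu^m}\bigl(t(F;X)-p^k\bigr)
 \qquad\text{and}\qquad
 \frac{|X|^{m-1}|Y|}{\nu^m}\sum_{i=1}^m(t_i-p^k).\qedhere
\]
\end{proof}

The second lemma describes the effect of deleting an edge.

\begin{lemma}\label{Ldel}
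Let $H$ be a graph on $[h]$, let $x_l\in U_l$ be independent and uniformly
random, and let $w=\prod_lw_l(x_l)$ with $0\le w_l\le1$. If $ij\in E(H)$
and $(U_i,U_j)$ is $(a,\eps)$-dense, then
\begin{equation}\label{del}
 -\eps\le\E[w\Psi_H]-a\E[w\Psi_{H-ij}]\le d(U_i,U_j)-a+2\eps.
\end{equation}
\end{lemma}

\begin{proof}
Condition on all variables except $x_i$ and $x_j$. The middle expression
then has the form $\E[(g(x_i,x_j)-a)u(x_i)v(x_j)]$ with $0\le u,v\le1$.
This is affine in each value of $u$ and $v$, so it is smallest for
indicator functions, and \eqref{dense} gives the lower bound. For the upper
bound, write $uv=1-(1-u)-u(1-v)$ and apply the lower bound to the last two
terms.
\end{proof}

In particular, suppose that
\begin{equation}\label{goal}
 (V,V)\text{ is $(p,o(1))$-dense}\qquad\text{and}\qquad d(V,V)\le p+o(1).
\end{equation}
Take all $x_l$ uniform in $V$, use indicator functions as weights, and
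delete the edges one at a time. This gives, for every fixed $H$ and all
sets $U_l$,
\begin{equation}\label{count}
 N(H,G;U_1,\dots,U_h)=p^{e(H)}|U_1|\dotsm|U_h|+o(\nu^h).
\end{equation}
Since \eqref{disc} implies \eqref{goal}, we see that \eqref{goal} is
equivalent to $p$-quasi-randomness, and that it implies \eqref{one} and
\eqref{many}. It remains to deduce \eqref{goal} from \eqref{one}.

\subsection{Moving one vertex}

\begin{lemma}\label{Lmain}
Let $0\le a\le1$ and $\eps>0$. Suppose that
\begin{enumerate}
\item $(X,X)$ and $(X,Y)$ are $(a,\eps)$-dense, and $d(X,Y)\le a+\eps$;
\item $t(F;X)$ and $\frac1m\sum_it_i$ are within $\eps$ of $p^k$.
\end{enumerate}
Then $a\ge p-O(\eps)$.
\end{lemma}

\begin{proof}
If $i$ is isolated in $F$, then $t_i=t(F;X)$. So by (ii), some non-isolated
vertex $i$ has $t_i\ge t(F;X)-2m\eps$. Let $r\ge1$ be its degree, let $j$
be a neighbour, and let $F'$ be $F$ with the $r$ edges at $i$ deleted. In
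$t_i$ these edges run between $Y$ and $X$, so the upper bound in
\eqref{del} gives
\begin{equation}\label{up}
 t(F;X)\le t_i+O(\eps)\le a^r\,t(F';X)+O(\eps).
\end{equation}
In particular $p^k\le a+O(\eps)$. If $a<p^k/2$, then $\eps$ is bounded
below by a positive constant and there is nothing to prove. We may thus
assume $a\ge p^k/2$, and divide by $a$ freely.

Now let all $x_l$ be uniform in $X$. Delete the edges at $i$ other than
$ij$, using the lower bound in \eqref{del}, and average over $x_i$. This
yields
\[
 t(F;X)\ge a^{r-1}\E\bigl[d(x_j,X)\Psi_{F'}\bigr]-O(\eps),
\]
and comparison with \eqref{up} shows that
\begin{equation}\label{key}
 \E\bigl[(d(x_j,X)-a)\Psi_{F'}\bigr]\le O(\eps).
\end{equation}
The negative part of $d(x_j,X)-a$ has mean at most $\eps$, by \eqref{dense}
with $S=\{x\in X:d(x,X)<a\}$ and $T=X$. Hence \eqref{key} also holds with
$d(x_j,X)-a$ replaced by its positive part $w$. Deleting the remaining
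$k-r$ edges, with $w$ as weight, we get $a^{k-r}\E w\le O(\eps)$.
Consequently
\[
 d(X,X)-a\le\E w=O(\eps).
\]

The upper bound in \eqref{del} is therefore $O(\eps)$ inside $X$ too.
Deleting all edges of $F$ gives $p^k\le t(F;X)+\eps\le a^k+O(\eps)$.
Finally, if $a<p$, then $p-a\le(p^k-a^k)/p^{k-1}=O(\eps)$.
\end{proof}

\subsection{The sparsest pair}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assume \eqref{one}. Let $a$ be the supremum of all $q\in[0,1]$ such that
\begin{equation}\label{low}
 e(S,T)\ge q|S||T|-o(\nu^2)\qquad\text{for all }S,T\subseteq V.
\end{equation}
Note that \eqref{low} holds for $q=0$, and for $q=a$. We claim that
$a\ge p$.

We may assume $a<1$. Fix $0<\eps<1-a$. Since \eqref{low} fails for
$q=a+\eps$, there is $c>0$ such that, for infinitely many $n$, some
$X,Y\subseteq V$ satisfy
\[
 e(X,Y)\le(a+\eps)|X||Y|-c\nu^2.
\]
Then $|X|,|Y|\ge c\nu$ and $d(X,Y)\le a+\eps$. For large such $n$,
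condition (i) of Lemma~\ref{Lmain} holds by \eqref{low} with $q=a$, and
condition (ii) holds by Lemma~\ref{Lpol}. Hence $a\ge p-O(\eps)$, and the
claim follows as $\eps\to0$.

Thus $(V,V)$ is $(p,o(1))$-dense. Deleting all edges of $F$ but one,
\begin{equation}\label{last}
 p^k+o(1)=t(F;V)\ge p^{k-1}d(V,V)-o(1).
\end{equation}
So $d(V,V)\le p+o(1)$, and \eqref{goal} holds.
\end{proof}

\section{Further variations}\label{Svar}

\subsection{Sets of a given size}
The size restriction can be removed without reference to graphs. Given
functions $\psi=\psi_n:V^m\to[-1,1]$, let
\[
 \Lambda(f_1,\dots,f_m):=\nu^{-m}\sum_{x_1,\dots,x_m\text{ distinct}}
 \psi(x_1,\dots,x_m)f_1(x_1)\dotsm f_m(x_m),
\]
where a set stands for its indicator function.

\begin{lemma}\label{Lsize}
Fix $0<\alpha<1$.
\begin{enumerate}
\item If $\Lambda(U,\dots,U)=o(1)$ when $|U|=\floor{\alpha\nu}$, then this
holds for all $U$.
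\item If $\Lambda(U_1,\dots,U_m)=o(1)$ when all $|U_i|=\floor{\alpha\nu}$,
then this holds for all $U_1,\dots,U_m$. For $\alpha<1/m$, the hypothesis
is needed only for disjoint sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_m$ be arbitrary, and all equal in case (i). Put
$s_0:=1/\alpha-1$, or $s_0:=1/(m\alpha)-1$ in the disjoint case. For
$0\le s\le s_0$, the functions
\[
 f_i:=\alpha\,\frac{1+s\one_{U_i}}{1+s|U_i|/\nu}
\]
have mean $\alpha$ and values in $[0,1]$, and in the disjoint case
$\sum_if_i\le1$. Form random sets $Z_i$ by putting $x$ in $Z_i$ with
probability $f_i(x)$, independently for different $x$. We do this so that
the $Z_i$ are equal in case (i), and disjoint in the disjoint case. Then
$\E\Lambda(Z_1,\dots,Z_m)=\Lambda(f_1,\dots,f_m)$.

Each $|Z_i|$ has mean $\alpha\nu$ and variance at most $\nu$. So an
expected number $O(\sqrt\nu)$ of deletions and insertions turns the $Z_i$
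into sets covered by the hypothesis, and each of these changes $\Lambda$ by
$O(1/\nu)$. Hence $\Lambda(f_1,\dots,f_m)=o(1)$. It follows that the
polynomial $s\mapsto\Lambda(1+s\one_{U_1},\dots,1+s\one_{U_m})$ is $o(1)$
on $[0,s_0]$. So is then its coefficient of $s^m$, which is
$\Lambda(U_1,\dots,U_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
All the conditions are necessary by \eqref{count}. By Lemma~\ref{Lsize}
with $\psi=\Psi_F-p^k$, each implies \eqref{one}, and Theorem~\ref{T1}
applies.
\end{proof}

\subsection{A polynomial bound}
We now choose the pair by maximizing a weighted quantity, which is a
well-known substitute for a density increment iteration.

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume $\delta\le1$. Taking $|U|=1$ in \eqref{oned} gives
$p^k\le\delta\nu^m$, so $\delta':=\max(\delta,1/\nu)=O(\delta^{1/m})$.

Let $\theta\in(0,1)$, and choose non-empty $X,Y$ with $|X|\ge|Y|$ that
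maximize
\[
 M:=\bigl(p-d(X,Y)\bigr)\bigl(|X||Y|/\nu^2\bigr)^\theta.
\]
Since $d(x,x)=0$, we have $M>0$. Write $a:=d(X,Y)$, $\Delta:=p-a$ and
$c:=|X||Y|/\nu^2$, so that $|X|,|Y|\ge c\nu$. Let $B$ be $X$ or $Y$, let
$S\subseteq X$ and $T\subseteq B$ be non-empty, and put
$\rho:=|S||T|/(|X||B|)$. As $|B|\ge|Y|$, maximality gives
$p-d(S,T)\le\Delta\rho^{-\theta}$, whence
\[
 \rho\bigl(a-d(S,T)\bigr)\le\Delta(\rho^{1-\theta}-\rho)\le\theta\Delta.
\]
Thus $(X,X)$ and $(X,Y)$ are $(a,\theta\Delta)$-dense. Lemmas~\ref{Lpol}
and \ref{Lmain} yield $\Delta\le C(\theta\Delta+\delta'c^{-m})$, with
$C=C(F,p)\ge1$. Taking $\theta:=1/(2C)$, we get $\Delta c^m=O(\delta')$ and
\[
 M=\Delta c^\theta\le(\Delta c^m)^{\theta/m}=O(\delta^{\theta/m^2}).
\]
By maximality again, $(V,V)$ is $(p,M)$-dense. As in \eqref{last},
$d(V,V)\le p+O(M+\delta')$, and Lemma~\ref{Ldel} with $H=K_2$ gives the
result with $\kappa=\theta/m^2$.
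\end{proof}

\section{Induced subgraph counts}\label{Sind}

Let $g_{ij}:=g$ if $ij\in E(F)$ and $g_{ij}:=1-g$ otherwise. Put
$\Psi^*:=\prod_{i<j}g_{ij}(x_i,x_j)$ and $\beta:=\beta_F(p)>0$. The proof
below combines the doubling of a vertex, as in \cite[Section~2]{CFS} and
\cite{RS,He}, with the algebra at the end of \cite[Lemma~7.3]{Janson}.

\begin{proof}[Proof of Theorem~\ref{T4}]
Expanding the factors $1-g$ and using \eqref{count}, we see that a
$q$-quasi-random sequence satisfies \eqref{ind} with $\beta_F(q)$ in place
of $\beta_F(p)$. This gives the necessity. The size restrictions are
removed by Lemma~\ref{Lsize} with $\psi=\Psi^*-\beta$.

Assume then \eqref{ind}. If $F$ is complete or has no edges, apply
Theorem~\ref{T1} to $G$ or to its complement. We may thus suppose that $F$
has both an edge, say $12$, and a non-edge. With all $x_i$ uniform in $V$,
\eqref{ind} extends from indicators to give
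\begin{equation}\label{indw}
 \E\Bigl[(\Psi^*-\beta)\prod_iu_i(x_i)\Bigr]=o(1),\qquad 0\le u_i\le1.
\end{equation}
Write $\Psi^*=\sigma(x_1)\tau$, where
$\sigma(y):=\prod_{j\ge2}g_{1j}(y,x_j)$ and $\tau$ does not involve $x_1$.
For $U\subseteq V$ and $y,z\in V$, define
\[
 R_U(z):=\E[\one_U(x_2)\sigma(z)],\qquad
 K_U(y,z):=\E[\one_U(x_2)\sigma(y)\sigma(z)\tau].
\]
For fixed $z$, $\one_U(x_2)\sigma(z)$ is a product of functions of single
variables. Use these in \eqref{indw}, with $u_1$ the indicator of the set
where $K_U(\cdot,z)-\beta R_U(z)$ is positive, or negative. This shows that
$|K_U(y,z)-\beta R_U(z)|$ is $o(1)$ on average over $y$. Since $K_U$ is
symmetric, $|R_U(y)-R_U(z)|$ is $o(1)$ on average over $y$ and $z$. Thus
$R_U$ differs from its mean $\bar R_U$ by $o(1)$ on average. Note also that
$\bar R_V\ge\E\Psi^*=\beta+o(1)$.

Now $R_U(z)$ is $e(z,U)$ times a factor independent of $U$, so
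$R_V(z)e(z,U)=R_U(z)e(z,V)$. Summing over $z\in S$, we obtain
\[
 \bar R_V\,e(S,U)=\bar R_U\,e(S,V)+o(\nu^2).
\]
Take $S=U$ and $S=V$, and eliminate $\bar R_U$. If $|U|\ge c\nu$ for a
fixed $c>0$, the result is, with $u:=d(U,U)$, $v:=d(V,V)$ and $s:=d(U,V)$,
\[
 uv=s^2+o(1).
\]
The same argument for a non-edge, with $1-g$ in place of $g$, gives
$(1-u)(1-v)=(1-s)^2+o(1)$. Hence $u+v=2s+o(1)$, and
$(u-v)^2=(u+v)^2-4uv=o(1)$.

As $c$ is arbitrary, $e(U,U)=d(V,V)|U|^2+o(\nu^2)$ for all $U$. So any
subsequence along which $d(V,V)\to q$ is $q$-quasi-random, and
$\beta_F(q)=\beta$ by the first paragraph.
\end{proof}

\begin{remark}
By Lemma~\ref{Lsize}(i) with $\psi=\Psi^*-\beta$, the one-set condition
$N^*(F,G;U)=\beta|U|^m+o(\nu^m)$ holds for all $U$ as soon as it holds for
$|U|=\floor{\alpha\nu}$. This proves \cite[Theorem~3.13]{Janson}. We say
nothing new on the question in \cite{SS03} of the graphs $F$ for which this
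condition forces mixed quasi-randomness.
\end{remark}

\appendix
\section{Graphons with two types}\label{App}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$.
The proof of Theorem~\ref{T1} in \cite{Janson} rests on Theorem~A.5 there,
whose non-trivial implication is the theorem below for multiaffine $\Phi$.
We have not needed it, but it too has a short proof. Ramsey's theorem is
applied to random points as in \cite{Petrov}. The supersaturation argument
of Erd\H{o}s \cite{Erdos} takes the place of Lebesgue points, and $W$ is
never modified on a null set.

\begin{theorem}[Janson \cite{Janson}]
Let $\Phi:[0,1]^{\binom m2}\to\mathbb R$ be continuous. Suppose that a
graphon $W$, not a.e.\ constant, satisfies
\begin{equation}\label{phi}
 \Phi\bigl((W(x_i,x_j))_{i<j}\bigr)=\gamma
 \qquad\text{for a.e.\ }(x_1,\dots,x_m).
\end{equation}
Then there are $u,v,s\in[0,1]$, not all equal, with the following property:
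for every $A\subseteq[m]$ we have $\Phi((w_{ij})_{i<j})=\gamma$, where
$w_{ij}$ is $u$, $v$ or $s$ according as both, neither or one of $i,j$ lie
in $A$.
\end{theorem}

\begin{proof}
If $W(x,y)=W(x,z)$ a.e., then $W$ is a.e.\ a function of its first
variable, and by symmetry a.e.\ constant. Hence, for independent uniform
$x,y,z$, the support of the law of $(W(x,y),W(x,z))$ contains a point
$(s,s')$ with $s\ne s'$. For $\eps>0$, the set $D$ of triples with
$|W(x,y)-s|<\eps$ and $|W(x,z)-s'|<\eps$ thus has measure $\mu>0$.

Take independent uniform points $x_i,y_i,z_i$, $1\le i\le L$. By Jensen's
inequality, applied once in each coordinate, all $L^3$ triples
$(x_i,y_j,z_l)$ lie in $D$ with probability at least $\mu^{L^3}>0$. Almost
surely, the equation in \eqref{phi} holds for every ordered $m$-tuple of
distinct points among the $3L$. Fix an outcome with both properties.

Divide $[0,1]$ into finitely many intervals of length at most $\eps$, and
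colour each pair of points by the interval containing its $W$-value. If $L$
is large, Ramsey's theorem gives $m$ of the $x_i$ whose mutual $W$-values
are all within $\eps$ of some $u\in[0,1]$. Likewise we find $m$ of the
$y_i$ with a number $v$, and $m$ of the $z_i$ with a number $v'$.

Given $A$, use the equation with selected $x$'s in the positions in $A$ and
selected $y$'s elsewhere. Let $\eps\to0$ along a sequence for which
$u,v,v'$ converge, and denote the limits by the same letters. By
continuity, $(u,v,s)$ has the stated property, and in the same way so has
$(u,v',s')$. Since $s\ne s'$, one of these triples is not constant.
\end{proof}

\end{document}
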